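\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\title{Exponents of $Y$-Systems\\ and Deformations of the Regular Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponents of a $Y$-system record the eigenvalues of its time evolution, linearized at the positive fixed point. Mizuno conjectured a formula for them in terms of root systems and proved it for $(A_1,\ell)$ and $(A_r,2)$. We give a short, self-contained proof of his theorem. In terms of cross-ratios, the time evolution is the cyclic shift of $n$ points and the fixed point is the regular $n$-gon. Each Fourier mode of the polygon, except for three, gives an eigenvector. No entry of the Jacobian matrix has to be computed.

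\medskip\noindent
\emph{Key words:} cluster algebras; $Y$-systems; cross-ratios

\noindent
\emph{2020 Mathematics Subject Classification:} 13F60; 17B22
\end{abstract}

\section{Introduction}

$Y$-systems are rational difference equations that originate in Zamolodchikov's work on the thermodynamic Bethe ansatz~\cite{Zam}. There is one for each finite type Dynkin diagram $X_r$ and each level $\ell\geq2$, and its solutions are periodic. For type $A$ at level $2$ the periodicity is due to Frenkel and Szenes~\cite{FS} and to Gliozzi and Tateo~\cite{GT}. The general case was settled with cluster algebras~\cite{FZ,IIKKN,Keller}. In that language the time evolution is a rational map $\mu$, the cluster transformation of a mutation loop on a quiver $Q(X_r,\ell)$.

Mizuno~\cite{Miz} studied the Jacobian matrix $J(\eta)$ of $\mu$ at its unique fixed point $\eta$ with positive coordinates. We recall his conjecture for simply laced $X_r$. Let $h^\vee$ be the dual Coxeter number, and put
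\[
 n=\ell+h^\vee,\qquad \omega=\ee^{2\pi\ii/n}.
\]
By periodicity the eigenvalues of $J(\eta)$ have the form $\omega^a$ with $0\leq a<n$, and these integers $a$ are called the \emph{exponents} of $Q(X_r,\ell)$. Let $\Delta$ be the root system of type $X_r$, with $(\alpha\,|\,\alpha)=2$ for $\alpha\in\Delta$, and let $\rho$ be the Weyl vector. Set
\[
 N_{X_r,\ell}(x)=\left(\frac{x^n-1}{x-1}\right)^r,\qquad
 D_{X_r,\ell}(x)=\prod_{\alpha\in\Delta}\big(x-\omega^{(\rho\,|\,\alpha)}\big).
\]

\begin{Conjecture}[{\cite[Conjecture 1.1]{Miz}}, simply laced case]\label{conj}
We have
\[
 \det(xI-J(\eta))=\frac{N_{X_r,\ell}(x)}{D_{X_r,\ell}(x)}.
\]
\end{Conjecture}

Our aim is a simple proof of the main theorem of~\cite{Miz}.

\begin{Theorem}[{\cite[Theorem 1.2]{Miz}}]\label{main}
Conjecture~{\rm\ref{conj}} holds for $(A_1,\ell)$ with any $\ell\geq2$, and for $(A_r,2)$ with any $r\geq1$. In both cases the exponents are $2,3,\dots,n-2$.
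\end{Theorem}

The proof in~\cite{Miz} starts from a known formula for $\eta$, factors the Jacobian matrix, and reduces the eigenvalue problem to a second order difference equation. It then exhibits solutions as $2\times2$ determinants and verifies them through a chain of Laurent polynomial identities. Takenaka~\cite{Tak} proved the conjecture for $(B_r,2)$ and $(D_r,2)$. De Saint Germain and Lu~\cite{dSGL} proved a statement for all finite root systems that contains the simply laced level $2$ case, and so gives Theorem~\ref{main} as well. They write the characteristic polynomial as the determinant of a deformed Cartan matrix with entries depending on the fixed point, and evaluate it type by type.

We never write down the Jacobian matrix. The map $\mu$ is induced by the cyclic shift of $n$ points in $\C$. For $\lambda^n=1$, the shift sends the perturbed regular polygon with vertices
\[
 \omega^j\big(1+\ve\lambda^j\big)
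\]
to a rotated copy of the polygon with parameter $\lambda\ve$. This gives a curve $c(\ve)$ through $\eta$ such that $\mu(c(\ve))=c(\lambda\ve)$, so $\lambda$ is an eigenvalue whenever $c'(0)\neq0$. One coordinate of $c'(0)$ is a cubic polynomial in $\lambda$ with the evident zeros $\omega^{-1}$, $1$, $\omega$. The other $n-3$ values of $\lambda$ therefore fill out the spectrum. The argument also produces $\eta$, and it uses neither the periodicity theorem nor any result of~\cite{Miz}.

\begin{Remark}
The solution of the $Y$-system by cross-ratios is due to Gliozzi and Tateo~\cite{GT}, and we reprove the part that we need. Mizuno's recent paper~\cite[Section~1.2]{Miz26} describes the configurations on $\mathbb{P}^1$ fixed by the cyclic shift, and relates them to fusion rings. Infinitesimal deformations of the regular polygon are a familiar tool for frieze patterns; see for instance~\cite{Tab}. What we add is the use of the curves $c(\ve)$ and of the cubic to determine the exponents.
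\end{Remark}

Section~\ref{sec:loops} recalls the two mutation loops and shows that they have at most one positive fixed point. Section~\ref{sec:cross} expresses them by cross-ratios. Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Mutation loops and their fixed points}\label{sec:loops}

\subsection{Mutation loops on $Q(A_r,2)$ and $Q(A_1,\ell)$}

Fix $r\geq1$. The pairs $(A_r,2)$ and $(A_1,r+1)$ both have $n=r+3$, and both quivers are orientations of the path with vertices $\I=\{1,\dots,r\}$. Choose either of the two bipartite decompositions of this path, that is, choose $s\in\{0,1\}$ and put
\[
 \I_+=\{m\in\I\mid m+s\text{ is odd}\},\qquad \I_-=\I\setminus\I_+ .
\]
In $Q(A_r,2)$ all arrows point from $\I_-$ to $\I_+$. In $Q(A_1,r+1)$ they point from $\I_+$ to $\I_-$. In each case the mutation loop mutates at all vertices of $\I_+$ and then at all vertices of $\I_-$.

Only mutations at sinks and sources occur. Such a mutation at $k$ reverses the arrows at $k$ and replaces $y_k$ by $y_k^{-1}$. It multiplies the variable of each neighbor by $1+y_k$ if $k$ is a sink, and by $(1+y_k^{-1})^{-1}$ if $k$ is a source. For $Q(A_r,2)$ every mutation takes place at a sink, so the cluster transformation is $\mu=\mu_-\circ\mu_+$, where
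\begin{equation}\label{eq:mu}
 \mu_\pm(y)_m=
 \begin{cases}
 y_m^{-1} & \text{if } m\in\I_\pm,\\
 y_m(1+y_{m-1})(1+y_{m+1}) & \text{if } m\in\I_\mp,
 \end{cases}
 \qquad y_0=y_{r+1}=0.
\end{equation}
For $Q(A_1,r+1)$ every mutation takes place at a source. Its cluster transformation is therefore $\iota\circ\mu\circ\iota$, where $\iota$ inverts each coordinate. From now on $\mu$ denotes the map for $Q(A_r,2)$.

\subsection{Uniqueness of the positive fixed point}

The following fact is well known. We include the standard comparison argument.

\begin{Lemma}\label{lem:unique}
The map $\mu$ has at most one fixed point with positive coordinates.
\end{Lemma}

\begin{proof}
Given such a point $y$, put $b_m=y_m^{\pm1}$ for $m\in\I_\pm$, and $b_0=b_{r+1}=0$. By~\eqref{eq:mu}, the equation $\mu(y)=y$ gives
\[
 b_m^2=(1+b_{m-1})(1+b_{m+1}),\qquad m\in\I .
\]
Let $b'$ be another positive solution, and let $t=\max_{m\in\I}b_m/b'_m$. If $t>1$, then $1+b_m<t(1+b'_m)$ for $0\leq m\leq r+1$. Hence $b_m^2<(tb'_m)^2$ for all $m\in\I$, contrary to the choice of $t$. So $b_m\leq b'_m$ for all $m$, and $b=b'$ by symmetry.
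\end{proof}

\section{Cross-ratios and the cyclic shift}\label{sec:cross}

By a \emph{polygon} we mean an $n$-periodic sequence $p=(p_j)_{j\in\Z}$ of complex numbers such that $p_0,\dots,p_{n-1}$ are distinct. Its \emph{cyclic shift} is $\sigma p=(p_{j+1})_{j\in\Z}$. Write $[j,k]=p_k-p_j$. For $1\leq k-j\leq n-1$ we consider the cross-ratio
\begin{equation}\label{eq:X}
 X_{j,k}=\frac{[j+1,k]\,[j,k+1]}{[j,j+1]\,[k,k+1]},
 \qquad\text{for which}\qquad
 1+X_{j,k}=\frac{[j,k]\,[j+1,k+1]}{[j,j+1]\,[k,k+1]}.
\end{equation}
The second formula is Ptolemy's identity. Note that $X_{j,k}=0$ exactly when $k-j$ is $1$ or $n-1$.

We relabel these numbers as
\[
 Y_m(u)=X_{j,k},\qquad m=k-j-1,\quad u=j+k-2 .
\]
Thus $Y_m(u)$ is defined when $0\leq m\leq r+1$ and $m+u$ is odd, and it vanishes exactly when $m$ is $0$ or $r+1$. For $u\in\Z$ we define $F_u(p)\in(\C\setminus\{0\})^{\I}$ by
\[
 F_u(p)_m=
 \begin{cases}
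 Y_m(u) & \text{if $m+u$ is odd},\\
 Y_m(u-1)^{-1} & \text{if $m+u$ is even},
 \end{cases}
\]
and we put $F=F_s$. Multiplying all $p_j$ by a non-zero constant does not change $F(p)$. For either value of $s$, the first coordinate of $F(p)$ is $X_{0,2}$ or its inverse.

\begin{Lemma}[cf.~\cite{GT}]\label{lem:shift}
Every polygon $p$ satisfies $\mu(F(p))=F(\sigma p)$.
\end{Lemma}

\begin{proof}
For $2\leq k-j\leq n-2$, the two formulas in~\eqref{eq:X} give
\[
 X_{j,k}X_{j+1,k+1}
 =\frac{[j+1,k]\,[j,k+1]\,[j+2,k+1]\,[j+1,k+2]}{[j,j+1]\,[k,k+1]\,[j+1,j+2]\,[k+1,k+2]}
 =(1+X_{j+1,k})(1+X_{j,k+1}).
\]
In the new labels this says that, for $m\in\I$ and $m+u$ even,
\[
 Y_m(u+1)=Y_m(u-1)^{-1}\big(1+Y_{m-1}(u)\big)\big(1+Y_{m+1}(u)\big).
\]
Comparing with~\eqref{eq:mu}, we get $\mu_+(F_s(p))=F_{s+1}(p)$ and $\mu_-(F_{s+1}(p))=F_{s+2}(p)$. Finally $F_{s+2}(p)=F_s(\sigma p)$, because raising both $j$ and $k$ by $1$ keeps $m$ and raises $u$ by $2$.
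\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{$(A_r,2)$ case}

We first evaluate the right-hand side of the conjecture.

\begin{Lemma}\label{lem:rhs}
We have $N_{A_r,2}(x)/D_{A_r,2}(x)=\prod_{a=2}^{n-2}(x-\omega^a)$.
\end{Lemma}

\begin{proof}
The roots are $e_j-e_k$ for distinct $j,k\in\{1,\dots,r+1\}$, and $(\rho\,|\,e_j-e_k)=k-j$. So $D_{A_r,2}(1)\neq0$, and for $1\leq a\leq n-1$ the multiplicity of $\omega^a$ as a zero of $D_{A_r,2}$ is the number of pairs with $k-j\in\{a,a-n\}$. This number is $\max(r+1-a,0)+\max(a-2,0)$, which equals $r$ for $a=1,n-1$ and $r-1$ otherwise. Since $N_{A_r,2}(x)=\prod_{a=1}^{n-1}(x-\omega^a)^r$, the lemma follows.
\end{proof}

Let $\eta$ be the value of $F$ at the regular polygon $p_j=\omega^j$. Put $\theta=\pi/n$. For this polygon $[j,k]=2\ii\,\ee^{\ii(j+k)\theta}\sin((k-j)\theta)$, so~\eqref{eq:X} gives
\begin{equation}\label{eq:eta}
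 Y_m(u)=\frac{\sin(m\theta)\sin((m+2)\theta)}{\sin^2\theta}>0,\qquad m\in\I .
\end{equation}
Hence $\eta$ has positive coordinates.

\begin{Theorem}\label{thm:spectrum}
The point $\eta$ is the unique positive fixed point of $\mu$, and
\[
 \det(xI-J(\eta))=\prod_{a=2}^{n-2}(x-\omega^a).
\]
\end{Theorem}

\begin{proof}
Let $\lambda=\omega^a$ with $2\leq a\leq n-2$. For small $\ve\in\C$, define a polygon $p(\ve)$ and a holomorphic curve $c(\ve)$ by
\[
 p(\ve)_j=\omega^j\big(1+\ve\lambda^j\big),\qquad c(\ve)=F(p(\ve)).
\]
Then $c(0)=\eta$ and $\sigma p(\ve)=\omega\,p(\lambda\ve)$. Lemma~\ref{lem:shift} and the scale invariance of $F$ give
\begin{equation}\label{eq:key}
 \mu(c(\ve))=c(\lambda\ve).
\end{equation}
Setting $\ve=0$ shows that $\mu(\eta)=\eta$, and the uniqueness is Lemma~\ref{lem:unique}. Differentiating~\eqref{eq:key} at $\ve=0$ shows that
\[
 J(\eta)\,c'(0)=\lambda\,c'(0).
\]

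We claim that $c'(0)\neq0$. Put $z=\omega\lambda$, so that $p(\ve)_j=\omega^j+\ve z^j$. The logarithmic derivative of $[j,k]$ at $\ve=0$ is
\[
 d_{jk}(z)=\frac{z^k-z^j}{\omega^k-\omega^j}.
\]
By~\eqref{eq:X}, the logarithmic derivative of $c(\ve)_1=X_{0,2}^{\pm1}$ at $\ve=0$ is $\pm f(z)$, where
\[
 f=d_{12}+d_{03}-d_{01}-d_{23}.
\]
Regard $f$ as a polynomial in $z$. It has degree exactly $3$, since its coefficient of $z^3$ is $(\omega^3-1)^{-1}-(\omega^3-\omega^2)^{-1}$ and $n\geq4$. Moreover
\[
 d_{jk}(1)=0,\qquad d_{jk}(\omega)=1,\qquad d_{jk}(\omega^2)=\omega^j+\omega^k .
\]
Thus $f$ vanishes at $1$, $\omega$, $\omega^2$, and therefore nowhere else. Our value $z=\omega^{a+1}$ has $3\leq a+1\leq n-1$, so $f(z)\neq0$. This proves the claim.

We have found $n-3=r$ distinct eigenvalues $\omega^2,\dots,\omega^{n-2}$ of the $r\times r$ matrix $J(\eta)$, and the formula follows.
\end{proof}

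\begin{Corollary}
Conjecture~{\rm\ref{conj}} holds for $(A_r,2)$.
\end{Corollary}

\begin{proof}
Combine Lemma~\ref{lem:rhs} and Theorem~\ref{thm:spectrum}.
\end{proof}

\subsection{$(A_1,\ell)$ case}

The next corollary finishes the proof of Theorem~\ref{main}.

\begin{Corollary}
Conjecture~{\rm\ref{conj}} holds for $(A_1,\ell)$.
\end{Corollary}

\begin{proof}
Take $r=\ell-1$. The cluster transformation is $\iota\circ\mu\circ\iota$. Its unique positive fixed point is $\iota(\eta)$, and its Jacobian matrix there is conjugate to $J(\eta)$. By Theorem~\ref{thm:spectrum}, the characteristic polynomial is
\[
 \prod_{a=2}^{n-2}(x-\omega^a)=\frac{x^n-1}{(x-1)(x-\omega)(x-\omega^{-1})}=\frac{N_{A_1,\ell}(x)}{D_{A_1,\ell}(x)}.\qedhere
\]
\end{proof}

\begin{Example}
Let $r=3$ and $\I_+=\{2\}$. For the regular hexagon, the numbers~\eqref{eq:eta} are $2,3,2$. So $\eta=(1/2,3,1/2)$, and the fixed point for $(A_1,4)$ is $\iota(\eta)=(2,1/3,2)$. The characteristic polynomial is $(x+1)(x^2+x+1)$, in agreement with the direct computation in~\cite[Section~3.5]{Miz}.
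\end{Example}

\begin{Remark}
The proof explains two features of the theorem. First, at $z=1,\omega,\omega^2$ the vertices move along the vector fields $\partial_p$, $p\,\partial_p$, $p^2\partial_p$. These are the infinitesimal M\"obius transformations, which preserve cross-ratios. They account for the three factors removed from $x^n-1$.

Second, the determinants $\phi^{(a)}_m$ of~\cite[Section~4.1]{Miz} are variations of cross-ratios. Take $\lambda=\omega^{-a}$ and $m=k-j-1$. By~\eqref{eq:X}, the logarithmic derivative of $1+X_{j,k}$ along $p(\ve)$ at $\ve=0$ is $-\ee^{-\ii a(j+k+1)\theta}$ times
\[
 2\cos(a\theta)\,\frac{\sin((a-1)(m+1)\theta)}{\sin((m+1)\theta)}
 -2\cos(a(m+1)\theta)\,\frac{\sin((a-1)\theta)}{\sin\theta},
\]
and this expression is exactly $\phi^{(a)}_m$.
\end{Remark}

\end{document}
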